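\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{{\mathbb{N}^{<\mathbb{N}}}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\HI}{\mathrm{HI}}
\newcommand{\CUB}{\mathrm{C}_{\mathrm{UB}}}
\newcommand{\Cl}{\mathrm{C}_{\ell_1}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\IF}{\mathrm{IF}}
\newcommand{\Tr}{\mathrm{Tr}}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Complexity of hereditary indecomposability.]{On the complexity of hereditary indecomposability: a short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braga proved that the separable hereditarily indecomposable Banach spaces form a complete coanalytic class, and that the separable spaces containing an unconditional basic sequence form a complete analytic class. We give a short proof which assumes nothing about hereditarily indecomposable spaces, not even their existence. One elementary lemma on finite block sequences replaces the $\ell_1$-averages, the auxiliary space and the basic inequality, and a compactness argument replaces the analysis of Baire sums.
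\end{abstract}
\maketitle

\section{Introduction.}

Denote by $\SB$ the standard Borel space of separable Banach spaces, as coded by B. Bossard \cite{Bo}. By the dichotomy of W. T. Gowers \cite{Go}, an infinite dimensional Banach space with no unconditional basic sequence has a hereditarily indecomposable (HI) subspace. B. M. Braga \cite{Br} estimated the complexity of several classes arising from such dichotomies, and determined it exactly for two of them: the class $\HI$ of HI spaces, and the class $\CUB$ of spaces containing an unconditional basic sequence. We give a new proof of this result (see \cite{Br}, Subsections 5.6 and 5.7). Below, $\Tr$ is the space of trees on $\N$, and $\Cl$ is the class of spaces containing $\ell_1$.

\begin{theorem}\label{main}\textbf{(Braga)}
There is a Borel map $\varphi:\Tr\to\SB$ such that
\begin{enumerate}[(i)]
\item $\varphi(\theta)$ contains $\ell_1$ isometrically if $\theta$ is ill-founded, and
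\item $\varphi(\theta)$ is hereditarily indecomposable if $\theta$ is well-founded.
\end{enumerate}
Moreover, $\HI$ is complete coanalytic, $\CUB$ is complete analytic, and no Borel set separates $\HI$ from $\Cl$.
\end{theorem}

The proof in \cite{Br} starts from a ground norm which is the $\ell_1$-norm on every chain of $\NN$, and passes to its HI extension in the sense of S. A. Argyros and A. Tolias \cite{ATol}. It shows that, over a well-founded tree, the identity from the extension to the ground space is strictly singular. The HI property is then quoted from the proof of Theorem III.7 of \cite{AT}, where most of the difficulty lies. We keep Braga's ground norm and this plan. We use a simpler extension, so our map is a variant of his, and we prove everything about it directly. The table shows what is replaced.

\bigskip
\begin{center}
\begin{tabular}{lll}
\hline
Step & Tools in \cite{Br} and \cite{AT} & Here\\
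\hline
Strict singularity & projections onto subtrees, & Lemma \ref{wf}\\
 & Baire sums, $c_0$-saturation & \\
Finding rapidly increasing sequences & $\ell_1$-averages & Lemma \ref{key}\\
Upper estimates for their sums & auxiliary space, tree analysis & Lemma \ref{key}\\
 & of functionals, basic inequality & \\
\hline
\end{tabular}
\end{center}
\bigskip

The scheme of the construction is that of Gowers and B. Maurey \cite{GM1}, which combines the rapidly increasing sequences of Th. Schlumprecht \cite{S} with the coding of Maurey and H. P. Rosenthal \cite{MR}. The format with even and odd operations comes from \cite{AD} and \cite{ATol}. The argument closest to ours is in Section 2 of \cite{GM2}. From there we take the norms $\|\cdot\|_{(m)}$, their use in defining rapidly increasing sequences, and the proof of Lemma \ref{ris}(i). The idea of applying concavity on an extremal interval is also in \cite{GM1} and \cite{GM2}. What we add is to apply it to a power function, allowing an additive error. The resulting Lemma \ref{key} holds for every bimonotone norm, and it alone does the work for which \cite{GM2} uses Lemmas 2, 3, 4, 6 and 7. For a different route to HI spaces, based on Schreier families and saturation under constraints, see \cite{AM}.

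Section \ref{background} fixes notation, and Section \ref{alemma} proves Lemma \ref{key}. In Section \ref{extension}, we define the norm and find the vectors we need. In Section \ref{complexity}, we prove the HI property and deduce Theorem \ref{main}.

\section{Background.}\label{background}

All spaces are real. The set $\SB$ consists of the closed linear subspaces of $C(\Delta)$, where $\Delta$ is the Cantor set, and every separable Banach space is isometric to one of them. The sets $\{X\in\SB\mid X\cap U\neq\emptyset\}$, with $U\subset C(\Delta)$ open, generate a standard Borel structure (\cite{D}, Theorem 2.2). There are Borel maps $d_k:\SB\to C(\Delta)$ such that $(d_k(X))_{k\in\N}$ is a dense sequence in $X$, for every $X$ (\cite{K}, Theorem 12.13). Hence the relation $x\in X$ is Borel. So is the set of finite dimensional $X$, since it is defined by the condition that, for some $r$, any $r$ of the vectors $d_k(X)$ are linearly dependent.

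A \emph{tree} is a subset of $\NN$ closed under initial segments, and $\Tr$ has the topology inherited from $2^\NN$. A \emph{chain} is a subset of $\NN$ totally ordered by extension. A tree is \emph{well-founded} if all its chains are finite, and \emph{ill-founded} otherwise. These trees form the sets $\WF$ and $\IF$. An analytic (resp.\ coanalytic) set is \emph{complete} if every analytic (resp.\ coanalytic) subset of a standard Borel space is its preimage under a Borel map. The set $\IF$ is complete analytic (\cite{K}, Theorem 27.1), so $\WF$ is complete coanalytic, and neither is Borel.

An infinite dimensional Banach space is \emph{hereditarily indecomposable} if it contains no topological direct sum of two infinite dimensional subspaces. Equivalently, there are no infinite dimensional linear subspaces $Y,Z$ and constant $C>0$ such that
\begin{equation}\label{direct}
\|y\|+\|z\|\leq C\|y-z\|\quad\text{for all }y\in Y,\ z\in Z.
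\end{equation}

Let $c_{00}$ be the space of finitely supported sequences, with unit vectors $(e_s)$. Its elements also act as functionals, by $f(x)=\sum_sf(s)x(s)$. An \emph{interval} is a finite, possibly empty, interval of $\N$. We write $Ex$ for the restriction of $x$ to an interval $E$, and $\ran(x)$ for the smallest interval containing the support of $x$. The notation $x<y$ means that $x,y\neq0$ and $\max\ran(x)<\min\ran(y)$. A \emph{block subspace} is the linear span (not its closure) of an infinite sequence $y_1<y_2<\cdots$. Its \emph{tails} are the block subspaces obtained by dropping an initial segment of the sequence. Given $x_1<\dots<x_n$ and an interval $I\subset\{1,\dots,n\}$, we set $x_I=\sum_{k\in I}x_k$.

A norm on $c_{00}$ is \emph{bimonotone} if $\|Ex\|\leq\|x\|$ for all $x$ and all intervals $E$. For such a norm, let
$$\|x\|_{(m)}=\max\Big\{\sum_{l=1}^m\|E_lx\|\ \Big|\ E_1,\dots,E_m\text{ pairwise disjoint intervals}\Big\}.$$
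This is nondecreasing in $m$, and $\|x\|_{(1)}=\|x\|$. If $x_1<\dots<x_n$ have norm at most $1$, then, for all intervals $E$ and $I$,
\begin{equation}\label{cut}
\|Ex_I-x_J\|\leq2,\quad\text{where $J$ is the interval }\{k\in I\mid\ran(x_k)\subset E\}.
\end{equation}
Indeed, at most two of the ranges meet $E$ without being contained in it.

\section{A Lemma.}\label{alemma}

The following lemma says that a large sum has a large partial sum which gains little from being cut into $m$ pieces.

\begin{lemma}\label{key}
Let $\|\cdot\|$ be a bimonotone norm on $c_{00}$. Let $m\geq16$ be an integer, $n=m^m$, and $\eps\geq0$. Suppose that $x_1<\dots<x_n$ have norm at most $1$, and that
$$\|x_1+\dots+x_n\|_{(m)}>\eps n+n/m^2.$$
Then there is an interval $I$ such that $\|x_I\|>\eps|I|+2m$ and $\|x_I\|_{(m)}\leq3\|x_I\|$.
\end{lemma}

\begin{proof}
Define $p\in(0,1)$ by $m^{1-p}=2$, so that $n^p=n/2^m$. Let $M\geq0$ be the least constant such that
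\begin{equation}\label{best}
\|x_I\|\leq\eps|I|+M|I|^p\quad\text{for all intervals }I\subset\{1,\dots,n\}.
\end{equation}
Given $I$, pairwise disjoint intervals $E_1,\dots,E_m$ determine, as in \eqref{cut}, pairwise disjoint intervals $J_1,\dots,J_m\subset I$. By concavity, $\sum_l|J_l|^p\leq m^{1-p}|I|^p=2|I|^p$. So \eqref{cut} and \eqref{best} give
\begin{equation}\label{split}
\|x_I\|_{(m)}\leq\eps|I|+2M|I|^p+2m.
\end{equation}
If $M\leq2m$, then \eqref{split} bounds $\|x_1+\dots+x_n\|_{(m)}$ by $\eps n+6mn/2^m$. As $6m^3\leq2^m$, this contradicts the hypothesis. Hence $M>2m$. By the minimality of $M$, equality holds in \eqref{best} for some nonempty $I$. For this $I$ we have $\|x_I\|>\eps|I|+2m$, and \eqref{split} gives $\|x_I\|_{(m)}\leq2\|x_I\|+2m\leq3\|x_I\|$.
\end{proof}

\section{An extension of the ground norm.}\label{extension}

\subsection{The norm.}

Identify $\NN$ with $\N$ by any bijection. Intervals refer to the order of $\N$, and chains to the order of $\NN$. Let $G$ be the set of $g\in c_{00}$ which take values in $\{0,1,-1\}$ and are supported on a chain. The \emph{ground norm} is $\|x\|_G=\max_{g\in G}g(x)$. Set
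$$m_1=16,\qquad n_j=m_j^{m_j},\qquad m_{j+1}=n_j.$$
Fix a map $\pi$ from the even natural numbers onto the set of rational vectors of $c_{00}$ which takes each value infinitely often.

\begin{defn}\label{norming}
Let $K_1,K_2,\dots$ be the smallest subsets of $c_{00}$ such that, with $K=G\cup\bigcup_jK_j$, we have
$$\pm\frac1{m_j}E(f_1+\dots+f_{n_j})\in K_j$$
whenever $E$ is an interval, $f_1<\dots<f_{n_j}$ belong to $K$, and either
\begin{enumerate}[(a)]
\item $j$ is even, or
\item $j$ is odd, and there are even numbers $j_1<\dots<j_{n_j}$, all greater than $j+1$, such that $f_k\in K_{j_k}$ and $\pi(j_k)=f_1+\dots+f_{k-1}$ for all $k$.
\end{enumerate}
\end{defn}

These sets are obtained by applying the rule repeatedly, starting from $G$, so every element of $K_j$ has the stated form. They need not be disjoint. The elements of $K$ have rational coordinates in $[-1,1]$, and $G$ and each $K_j$ are closed under the maps $f\mapsto\pm Ef$. Therefore
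$$\|x\|=\sup_{f\in K}f(x)$$
is a bimonotone norm, and $\|x\|_G\leq\|x\|\leq\|x\|_{\ell_1}$. Let $\X$ be the completion of $c_{00}$ in this norm. The unit vectors form a basis of $\X$. For $\theta\in\Tr$, let $\X_\theta$ be the closed span of $\{e_s\mid s\in\theta\}$.

The form of the elements of $K_i$ shows that
\begin{equation}\label{upper}
|f(x)|\leq\frac1{m_i}\min\big\{\|x\|_{(n_i)},\|x\|_{\ell_1}\big\}\quad\text{for all }f\in K_i.
\end{equation}
In the other direction, if $j$ is even and $x_1<\dots<x_{n_j}$, then
\begin{equation}\label{lower}
\sup_{f\in K_j}f(x_1+\dots+x_{n_j})\geq\frac1{m_j}\sum_{k=1}^{n_j}\|x_k\|.
\end{equation}
To see this, take $f_k\in K$ almost norming $x_k$, restrict it to $\ran(x_k)$, and use (a).

\subsection{Rapidly increasing sequences.}

Call $x\in c_{00}$ \emph{$j$-flat} if $\|x\|_{(m_j)}\leq1$ and $\|x\|_G\leq1/m_j$. In this case $\|x\|\leq1$ and, as $n_i\leq m_j$ for $i<j$, \eqref{upper} gives
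\begin{equation}\label{flat}
|f(x)|\leq1/m_i\quad\text{for all }i<j\text{ and }f\in K_i.
\end{equation}
A sequence $x_1<\dots<x_{n_j}$ is a \emph{$j$-RIS} (rapidly increasing sequence) if each $x_k$ is $j_k$-flat for some $j_k$ satisfying
\begin{equation}\label{growth}
m_{j_k}\geq n_j+\|x_1+\dots+x_{k-1}\|_{\ell_1}.
\end{equation}
To bound the sum of a $j$-RIS, it is enough to look at $K_j$.

\begin{lemma}\label{ris}
Let $x_1<\dots<x_{n_j}$ be a $j$-RIS with sum $x$.
\begin{enumerate}[(i)]
\item For every interval $I$, we have $\|x_I\|_G\leq1$, and $|f(x_I)|\leq2+|I|/m_i$ for all $i$ and all $f\in K_i$. In particular, $|f(x_I)|\leq3$ if $i>j$.
\item Let $\eps\geq0$. If $|f(x_I)|\leq3+\eps|I|$ for all $f\in K_j$ and all intervals $I$, then $\|x\|_{(m_j)}\leq\eps n_j+n_j/m_j^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first bound holds because $\|x_k\|_G\leq1/n_j$ for all $k$. Let $f\in K_i$, and let $t$ be the largest element of $I$ with $j_t\leq i$. By \eqref{upper} and \eqref{growth}, the terms with $k<t$ together contribute at most $m_{j_t}/m_i\leq1$ to $|f(x_I)|$. The term $x_t$ contributes at most $1$. By \eqref{flat}, each later term contributes at most $1/m_i$. If there is no such $t$, the last bound applies to every term. Finally, $|I|\leq n_j\leq m_i$ if $i>j$.

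(ii) Suppose not, and let $I$ be given by Lemma \ref{key}, with $m=m_j$. If $f\in K_i$ and $i<j$, then \eqref{upper} gives $|f(x_I)|\leq\frac1{16}\|x_I\|_{(m_j)}\leq\frac3{16}\|x_I\|$. Every other $f\in K$ satisfies $|f(x_I)|\leq3+\eps|I|$, by (i) and the hypothesis. Hence
$$\|x_I\|\leq\max\big\{\tfrac3{16}\|x_I\|,\ 3+\eps|I|\big\},$$
which is impossible, as $\|x_I\|>\eps|I|+2m_j$.
\end{proof}

\subsection{Well-founded trees.}

Well-foundedness enters only through the next lemma. Its proof uses norm attainment in the spirit of V. P. Fonf \cite{F}.

\begin{lemma}\label{wf}
Let $\theta\in\WF$, and let $Y\subset\X_\theta$ be a block subspace. For every $C>0$, there is $y\in Y$ such that $\|y\|>C\|y\|_G$.
\end{lemma}

\begin{proof}
Suppose that $\|\cdot\|\leq C\|\cdot\|_G$ on $Y$, and let $y_1<y_2<\cdots$ span $Y$. By the intermediate value theorem, we can choose scalars $a_1,a_2,\dots$ one at a time so that $u_k=a_1y_1+\dots+a_ky_k$ satisfies
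$$\|u_k\|_G=1-2^{-k}.$$
The sequence $(u_k)$ converges in $\X$. Otherwise there are $\delta>0$ and $k_0<k_1<\cdots$ with $\|u_{k_l}-u_{k_{l-1}}\|\geq\delta$ for all $l\geq1$. Applying \eqref{lower} to the first $n_j$ differences gives $2C\geq\delta n_j/m_j$ for all even $j$, which is false. Let $u$ be the limit.

Pick $g_k\in G$, supported in $\theta$, with $g_k(u_k)=1-2^{-k}$. These functionals have norm at most $1$ on $\X$, so $g_k(u)\to1$. A subsequence converges weak$^*$ to some $g$, and $g(u)=1$. As a coordinatewise limit of the $g_k$, the functional $g$ has coordinates in $\{0,1,-1\}$ and is supported on a chain of $\theta$. This chain is finite. So $g\in G$ and, for large $k$, we get $g(u)=g(u_k)\leq\|u_k\|_G<1$, a contradiction.
\end{proof}

\begin{lemma}\label{pairs}
Let $\theta\in\WF$, let $Y\subset\X_\theta$ be a block subspace, and let $j$ be even.
\begin{enumerate}[(i)]
\item $Y$ contains a $j$-flat vector of norm $1/3$.
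\item There are a $j$-flat $y\in Y$ and an $f\in K_j$, supported in $\ran(y)$, such that $f(y)=1/8$ and
$$|h(y)|\leq\frac1{\min\{m_i,m_j\}}\quad\text{for all }i\neq j\text{ and }h\in K_i.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Write $m=m_j$ and $n=n_j$.

(i) Applying Lemma \ref{wf} to tails of $Y$, choose unit vectors $x_1<\dots<x_n$ in $Y$ with $\|x_k\|_G\leq1/n$. By \eqref{lower}, their sum has norm at least $n/m>n/m^2$. So Lemma \ref{key}, with $\eps=0$, gives $I$ such that $\|x_I\|>2m$ and $\|x_I\|_{(m)}\leq3\|x_I\|$. As $\|x_I\|_G\leq1$, the vector $x_I/(3\|x_I\|)$ is $j$-flat.

(ii) Applying (i) to tails of $Y$ and to large even indices, choose a $j$-RIS in $Y$ whose terms have norm $1/3$. Let $x$ be its sum. By Lemma \ref{ris}(i), we may use Lemma \ref{ris}(ii) with $\eps=1/m$, so $\|x\|_{(m)}\leq2n/m$. By \eqref{lower}, there is $f\in K_j$ with $f(x)\geq n/(4m)$, and we may restrict $f$ to $\ran(x)$. Let $y=cx$, where
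$$c=\frac1{8f(x)}\leq\frac m{2n}\leq\frac1{3m}.$$
Then $f(y)=1/8$ and $\|y\|_{(m)}\leq1$. Lemma \ref{ris}(i) gives $\|y\|_G\leq1/m$, so $y$ is $j$-flat. It also gives $|h(y)|\leq3c\leq1/m$ for $h\in K_i$ with $i>j$. The case $i<j$ is \eqref{flat}.
\end{proof}

\section{Descriptive complexity of the two classes.}\label{complexity}

\subsection{Hereditarily indecomposable spaces.}

We now use the odd operations.

\begin{prop}\label{hi}
If $\theta\in\WF$ is infinite, then $\X_\theta$ is hereditarily indecomposable.
\end{prop}

\begin{proof}
Suppose that infinite dimensional subspaces $Y,Z\subset\X_\theta$ satisfy \eqref{direct}. We first make the usual reduction to block subspaces. Let $\eta=1/(2C+2)$. The space $Y$ has unit vectors vanishing on any given finite set of coordinates. Truncating and normalizing such vectors, we get unit vectors $y_1<y_2<\cdots$ in $\X_\theta$ with $\operatorname{dist}(y_k,Y)<2^{-k}\eta$. By bimonotonicity, every $y$ in their span has coefficients at most $\|y\|$ in modulus, so it lies within $\eta\|y\|$ of $Y$. Do the same for $Z$. On the two spans, \eqref{direct} gives $(1-\eta-C\eta)(\|y\|+\|z\|)\leq C\|y-z\|$. So, after doubling $C$, we may assume that $Y$ and $Z$ are block subspaces.

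Fix an odd $j$ with $m_j>8C$, and write $m=m_j$ and $n=n_j$. We choose $j_k$, $x_k$ and $f_k$ recursively, for $k=1,\dots,n$. First take an even $j_k$, greater than $j+1$ and than $j_1,\dots,j_{k-1}$, such that \eqref{growth} holds and
$$\pi(j_k)=f_1+\dots+f_{k-1}.$$
This is possible because $\pi$ takes each value infinitely often. Then let $x_k$ and $f_k$ be given by Lemma \ref{pairs}(ii) for the index $j_k$. We apply that lemma to a tail of $Y$ if $k$ is even, and to a tail of $Z$ if $k$ is odd, chosen so that $x_1<\dots<x_k$. Set
$$y=\sum_{k\text{ even}}x_k\in Y,\qquad z=\sum_{k\text{ odd}}x_k\in Z.$$
We have $f_k(x_k)=1/8$, and $f_l(x_k)=0$ for $l\neq k$. Since $\frac1m(f_1+\dots+f_n)\in K_j$,
\begin{equation}\label{sum}
\|y+z\|\geq\frac n{8m}.
\end{equation}
The vectors $w_k=(-1)^kx_k$ form a $j$-RIS with sum $y-z$.

\medskip
\textbf{Claim:} $|h(w_I)|\leq3$ for all $h\in K_j$ and all intervals $I$.
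\medskip

Given the claim, Lemma \ref{ris}(ii) with $\eps=0$ yields $\|y-z\|\leq n/m^2$. Together with \eqref{direct} and \eqref{sum}, this gives $m\leq8C$, a contradiction.

To prove the claim, write $h=\pm\frac1mEH$, where $H=h_1+\dots+h_n$ and $h_l\in K_{i_l}$ are as in Definition \ref{norming}(b). All the indices $i_l$ and $j_k$ are at least $j+2$, and $m_{j+2}=n^n\geq n^2$. So, by Lemma \ref{pairs}(ii),
\begin{equation}\label{small}
|h_l(w_k)|\leq1/n^2\quad\text{whenever }i_l\neq j_k.
\end{equation}
Let $J\subset\{1,\dots,n\}$ be any interval. If no $i_l$ equals any $j_k$, then $|H(w_J)|\leq1$ by \eqref{small}. Otherwise, let $t$ be the largest index such that $i_t=j_r$ for some $r$. Then
$$h_1+\dots+h_{t-1}=\pi(i_t)=\pi(j_r)=f_1+\dots+f_{r-1},$$
and therefore
$$H(w_J)=\frac18\sum_{k\in J,\ k<r}(-1)^k+\sum_{l\geq t}\sum_{k\in J}h_l(w_k).$$
The first term is at most $1/8$ in modulus. In the double sum, \eqref{small} applies to every pair $(l,k)$ other than $(t,r)$, and $|h_t(w_r)|\leq1$. Thus $|H(w_J)|\leq3$ in both cases. Finally, $\frac1mH\in K$, so taking $J$ as in \eqref{cut} we obtain
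$$|h(w_I)|=\big|\tfrac1mH(Ew_I)\big|\leq\tfrac1m|H(w_J)|+2\leq3.$$
This proves the claim and the proposition.
\end{proof}

\subsection{The Borel reduction.}

What remains is routine, and follows \cite{Br}.

\begin{proof}[Proof of Theorem \ref{main}]
View $\X$ isometrically as a subspace of $C(\Delta)$. For $\theta\in\Tr$, let $\theta^+$ consist of $\theta$ and all sequences of length at most $1$. This is an infinite tree, which is well-founded exactly when $\theta$ is. Define $\varphi(\theta)=\X_{\theta^+}$. An open set $U\subset C(\Delta)$ meets $\varphi(\theta)$ if, and only if, some $x\in c_{00}\cap U$ is supported in $\theta^+$. This is an open condition on $\theta$, so $\varphi$ is Borel.

If $x$ is supported on a chain, then $\|x\|_G=\|x\|_{\ell_1}$, and hence $\|x\|=\|x\|_{\ell_1}$. This gives (i), and Proposition \ref{hi} gives (ii). An HI space has no unconditional basic sequence, since the spans of the even and of the odd terms would satisfy \eqref{direct}. Therefore
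$$\varphi^{-1}(\HI)=\WF\qquad\text{and}\qquad\varphi^{-1}(\CUB)=\varphi^{-1}(\Cl)=\IF.$$
As $\WF$ is not Borel, no Borel set separates $\HI$ from $\Cl$. The completeness assertions follow once we check that $\CUB$ and $\SB\setminus\HI$ are analytic.

A space $X$ belongs to $\CUB$ if, and only if, there are $C\in\N$ and a sequence $(x_k)$ of nonzero vectors of $X$ such that $\|\sum\pm a_kx_k\|\leq C\|\sum a_kx_k\|$ for all signs and all rational $(a_k)\in c_{00}$. A space $X$ lies outside $\HI$ if, and only if, it is finite dimensional, or there are $C\in\N$ and two linearly independent sequences in $X$ whose rational spans satisfy \eqref{direct}. In both cases the conditions are Borel jointly in $X$ and the sequences. Hence both sets are analytic.
\end{proof}

\end{document}
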